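\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\ax}[1]{\textup{\textsf{(#1)}}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Probabilistically stable revision at every threshold:\\ a general representation theorem and the optimal length of cancellation axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After learning $E$, a Bayesian agent who follows Leitgeb's stability rule believes the consequences of the strongest proposition that is stable given $E$. Mierzewski characterised the resulting revision operators for finite spaces, regular measures and rational thresholds, using an infinite scheme of cancellation axioms. We strengthen his theorem in two ways. First, we remove all three restrictions: we characterise these operators for every real threshold $t\in[1/2,1)$ and every algebra of events, for both finitely and countably additive measures. Second, we determine how much of the cancellation scheme is needed. If $t$ is rational, with numerator $p$ in lowest terms, then on $n$ states it is necessary and sufficient to impose the instances of length up to
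\[
\left(\frac{p+o(1)}{2}\sqrt{\frac{n}{1+2\ln p}}\,\right)^{\!n}.
\]
As an application, the largest number of trades needed to show that an $n$-player simple game is not weighted is $n^{n/2}\,2^{-n+o(n)}$. The previous lower bound was linear in $n$.\\

\noindent\emph{Key words and phrases:} probabilistic stability, belief revision, selection functions, comparative probability, cancellation axioms, voting games, trade robustness
\end{abstract}

\tableofcontents

\section{Introduction}

On the account of belief proposed by \citet{LEI}, an agent should believe just the consequences of the strongest \emph{stable} proposition. A proposition is stable if its probability stays above a threshold $t$ under conditioning on anything compatible with it. If the agent also conditions on her evidence, the rule settles how her beliefs change: each piece of evidence $E$ is sent to the strongest proposition $\sigma(E)$ that is stable given $E$. This revision policy tracks Bayesian conditioning in the sense of \citet{LIK}. Which functions $\sigma$ arise in this way?

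\citet{MIE} answered the question for finite spaces, regular measures and rational $t$. His characterisation consists of four structural axioms and a scheme \ax{Scott$[t]$}, modelled on the cancellation conditions of \citet{KPS} and \citet{SCO}. The scheme forbids certain balanced lists of comparisons, of arbitrary length. Two questions remain. What happens outside the finite, regular, rational case? And within that case, how long are the lists that really have to be forbidden?

We answer both. Theorem~\ref{general} characterises stable revision for all real thresholds and all algebras of events, with null events allowed. Exact balance has to be replaced by a condition with a margin, and we show that such a change is needed at every irrational threshold, already on four states. We also show that on infinite spaces every threshold can be forced by a revision operator, so that the rational ones no longer suffice.

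Theorem~\ref{length}, which takes most of the work, concerns the least $L_t(n)$ such that lists of length at most $L_t(n)$ decide representability on $n$ states. For every rational $t$, with numerator $p$ in lowest terms,
\[
\lim_{n\to\infty}\frac{L_t(n)^{1/n}}{\sqrt n}=\frac{p}{2\sqrt{1+2\ln p}}.
\]
Thus the infinite scheme can be cut off at this length, and at no exponentially smaller one.

The second theorem has an application to voting. A simple game is weighted exactly when no list of winning coalitions can be turned into a list of losing ones by trading players \citep{ELG,TZ92}. Let $f(n)$ be the length of list that must be considered for $n$ players. \citet{TZ95} showed that $f(n)\ge\lfloor\sqrt n\rfloor$, and \citet{GS} that $f(n)\ge\lfloor (n-1)/2\rfloor$. The best upper bound, due to \citet{KM}, is $(n+2)^{(n+2)/2}2^{-n-1}$. We show that this upper bound is correct up to a factor $2^{o(n)}$ (Corollary~\ref{games}).

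Our first theorem combines Mierzewski's structural analysis with the separation argument of \citet{KEL}; for Archimedean conditions in comparative probability see also \citet{F75} and \citet{CHA}. The quantitative study of cancellation conditions goes back to \citet{F96}. Failures of finite axiomatisability have been proved for comparative probability by \citet{IIMM} and for strict majorities by \citet{MP}. Growth of order $n^{n/2}$ is known for the \emph{weights} of threshold functions \citep{HAS,AV}. That does not by itself give long certificates of non-representability, since all the other comparisons must be decided without creating a short certificate. Overcoming this difficulty is the main point of our construction.

\section{Probabilistic stability and belief revision}

Throughout, $t\in[1/2,1)$ is a threshold and $k=t/(1-t)\ge1$ is its odds. The \emph{events} form an algebra $\A$ of subsets of a nonempty set $\Omega$, which may be infinite. An \emph{atom} is a minimal nonempty event. A \emph{measure} is a finitely additive probability on $\A$; it is \emph{regular} if only $\emptyset$ is null. We write $\mu_E$ for $\mu(\cdot\mid E)$.

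\subsection{Stable sets and selection structures}

\begin{mydef}[\textbf{Stability and representability}]
A nonempty event $S$ is \emph{$\mu$-stable} if $\mu(S\mid F)>t$ for every non-null event $F$ that meets $S$. A \emph{selection structure} is a triple $(\Omega,\A,\sigma)$ with $\sigma:\A\to\A$. A measure $\mu$ \emph{represents} $\sigma$ if $\sigma(E)=\emptyset$ when $\mu(E)=0$, and $\sigma(E)$ is the $\subseteq$-least $\mu_E$-stable event when $\mu(E)>0$. If there is such a measure, $\sigma$ is \emph{$t$-representable}.
\end{mydef}

The existence of the least stable events is part of the requirement. Lebesgue measure, for example, represents no selection function.

Say that $S$ is \emph{firm in $E$} if $\emptyset\ne S\subseteq E$ and $\mu(C)>k\mu(E\setminus S)$ for every nonempty event $C\subseteq S$. The following is a version of Leitgeb's description of stable sets.

\begin{lem}\label{firm}
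Let $\mu(E)>0$. An event is the least $\mu_E$-stable event if and only if it is the least event firm in $E$.
\end{lem}
\begin{proof}
If $S$ is $\mu_E$-stable then so is $S\cap E$, so we need only consider subsets of $E$. A nonempty $S\subseteq E$ is $\mu_E$-stable exactly when it is firm or $\mu(E\setminus S)=0$. For necessity, condition on $C\cup(E\setminus S)$. For sufficiency, note that $\mu(F\cap S)>k\mu((F\cap E)\setminus S)$ whenever $F$ meets a firm $S$.

A firm event has no nonempty null subevent, so it is contained in every $S'\subseteq E$ with $\mu(E\setminus S')=0$. Hence a least firm event is a least stable event. Conversely, a least stable event $S$ is firm. Otherwise $\mu(E\setminus S)=0$ and $S$ has a nonempty null subevent, whose removal leaves a smaller stable event.
\end{proof}

\subsection{The finite case}\label{finite}

Mierzewski's structural axioms are the following.
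\begin{itemize}
\item[\ax{S1}] If $E\neq\emptyset$ then $\sigma(E)\ne\emptyset$.
\item[\ax{S2}] $\sigma(E)\subseteq E$.
\item[\ax{S3}] If $\sigma(E)\cap F\neq\emptyset$, then $\sigma(E\cap F)\subseteq\sigma(E)\cap F$.
\item[\ax{S4}] If $\sigma(A\cup X_i)=X_i$ for $i=1,\dots,m$, where $m\geq 1$, then $\sigma(A\cup\bigcup_iX_i)\subseteq\bigcup_iX_i$.
\end{itemize}
Suppose that $\Omega$ is finite and $\A=\mathcal P(\Omega)$. Write $\omega\succ X$ if $\omega\notin X$ and $\sigma(X\cup\{\omega\})=\{\omega\}$, and write $X\succeq\omega$ otherwise. These are the \emph{strict} and \emph{weak basic comparisons} of $\sigma$. Their \emph{scores} are the functions $\ind\omega-k\ind X$ and $k\ind X-\ind\omega$, respectively. We keep Mierzewski's convention that, when $x\succ\{\omega\}$, the pair $(\{x\},\{\omega\})$ counts only as strict.

A \emph{violation} is a finite list of basic comparisons, with repetitions allowed, that has at least one strict entry and whose scores sum to zero. For rational $t$, clearing the denominator of $k$ turns this into Mierzewski's notion of a $t$-balanced pair of sequences. His scheme \ax{Scott$[t]$} says that there is no violation.

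\begin{theorem}[\citet{MIE}]\label{old}
Let $\Omega$ be finite and $t$ rational. A selection function on $\mathcal P(\Omega)$ is represented by a regular measure if and only if it satisfies \ax{S1}--\ax{S4} and has no violation.
\end{theorem}

Our non-representable structures are obtained by breaking ties, as in \citet{KPS} and \citet{GS}. Given positive weights $w$ on $\Omega$, extended additively to sets, a \emph{tie} is a pair $(\omega,X)$ with $\omega\notin X$ and $w(\omega)=kw(X)$.

\begin{lem}[\textbf{Tie-breaking}]\label{tie}
Let $w$ be positive weights on a finite set $\Omega$. If $k=1$, assume that no tie has $|X|=1$. Choose any set of ties. There is a selection function satisfying \ax{S1}--\ax{S4} for which $\omega\succ X$ holds exactly when $w(\omega)>kw(X)$ or $(\omega,X)$ is a chosen tie. If a list of its basic comparisons has total score at most $0$ everywhere, then the total is identically $0$, and every entry with nonzero score comes from a tie.
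\end{lem}
\begin{proof}
Say that $\omega$ dominates $X$ when the stated condition holds. Every state dominates $\emptyset$, and a state that dominates $X$ dominates every subset of $X$. Two states cannot dominate one another, since this would give $w(\omega)\ge k^2w(\omega)$, and hence $k=1$ and a tie with $|X|=1$.

Call a nonempty $S\subseteq E$ \emph{good in $E$} if each of its members dominates $E\setminus S$. A nonempty $E$ is good in itself. If two good sets were incomparable, their differences would contain two states dominating one another. So we can let $\sigma(E)$ be the least good set, with $\sigma(\emptyset)=\emptyset$. Axioms \ax{S1} and \ax{S2} are clear. If $\sigma(E)$ meets $F$, then $\sigma(E)\cap F$ is good in $E\cap F$, which gives \ax{S3}. Under the hypothesis of \ax{S4}, the set $\bigcup_iX_i$, if nonempty, is good in $A\cup\bigcup_iX_i$. For $\omega\notin X$, the set $\{\omega\}$ is good in $X\cup\{\omega\}$ exactly when $\omega$ dominates $X$.

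Finally, each score has a nonnegative inner product with $w$. This product vanishes only for ties and for the zero score.
\end{proof}

\section{A general representation theorem}

We first show that Theorem~\ref{old} does not carry over as it stands. We then give the axioms that work in general.

\subsection{Irrational thresholds}

\begin{observation}\label{four}
For every irrational $t$, some selection function on four states satisfies \ax{S1}--\ax{S4} and is not $t$-representable, although no list of basic comparisons with a strict entry has total score at most $0$ everywhere.
\end{observation}
\begin{proof}
Give $\omega_1,\dots,\omega_4$ the weights $k^2,k,k,1$. The ties are $(\omega_1,\{\omega_2\})$, $(\omega_2,\{\omega_4\})$, $(\omega_1,\{\omega_3\})$ and $(\omega_3,\{\omega_4\})$. Choose the first two. A representing measure would satisfy $k^2\mu(\omega_4)<\mu(\omega_1)\le k^2\mu(\omega_4)$, so there is none.

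By Lemma~\ref{tie}, a list with nonpositive total score uses only the four ties, and has total score $0$. If the two strict comparisons occur $m_1$ and $m_2$ times, the total at $\omega_2$ is $m_2-km_1$. Since $k$ is irrational, $m_1=m_2=0$.
\end{proof}

On a finite space, every representable selection function is representable for some rational threshold \citep{MIE}. This fails on infinite spaces. The first kind of block below is the one that Mierzewski uses to separate two thresholds.

\begin{observation}
For every $t$, some selection function on $\mathcal P(\mathbb N)$ is representable for $t$ and for no other threshold.
\end{observation}
\begin{proof}
For each pair of positive integers $i,j$ with $k^i\ne j$, take a block of new states $x_0,\dots,x_i,y_1,\dots,y_j$. Give each $y_l$ weight $1$ and $x_l$ weight $\kappa^{i+1-l}$. If $k^i<j$, choose $\kappa>k$ with $\kappa^{i+1}\le kj$. If $k^i>j$, put $\kappa=k$. Rescale the blocks to have total mass $1$. The resulting measure represents a selection function, because the firm subsets of a nonempty $E$ form a chain, include $E$, and are otherwise finite.

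Consider any representation of this function, with odds $k'$. In a block with $k^i<j$, each $x_l$ dominates its successor and $x_i$ dominates each $y_l$, but $x_0$ does not dominate $\{y_1,\dots,y_j\}$. Comparing with the heaviest $y_l$ gives $k'^i<j$. In a block with $k^i>j$, all these relations are reversed, and comparing with the lightest $y_l$ gives $k'^i>j$. The numbers $j^{1/i}$ are dense in $[1,\infty)$, so $k'=k$.
\end{proof}

\subsection{Comparisons on an arbitrary algebra}

To allow null events, we replace \ax{S1} and \ax{S3} by
\begin{itemize}
\item[\ax{S0}] $\sigma(\Omega)\ne\emptyset$;
\item[\ax{S3$^+$}] if $\sigma(E)\cap F\ne\emptyset$, then $\emptyset\ne\sigma(E\cap F)\subseteq\sigma(E)\cap F$.
\end{itemize}

\begin{mydef}[\textbf{Comparisons}]
Write $A\succ B$ if $\emptyset\ne\sigma(A\cup B)\subseteq A\setminus B$. The \emph{comparisons} of $\sigma$ are of three kinds:
\begin{itemize}
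\item \emph{strict}: $A\succ B$, with score $\ind A-k\ind B$;
\item \emph{weak}: $a\not\succ B$, where $a$ is an atom disjoint from $B$, with score $k\ind B-\ind a$;
\item \emph{null}: $\sigma(A)=\emptyset$, with score $-\ind A$.
\end{itemize}
A measure \emph{respects} them if every score has nonnegative expectation, and every strict score has positive expectation.
\end{mydef}

\begin{prop}\label{respect}
A measure $\mu$ represents $\sigma$ if and only if $\sigma$ satisfies \ax{S2}, \ax{S3$^+$} and \ax{S4}, and $\mu$ respects the comparisons of $\sigma$.
\end{prop}
\begin{proof}
We use Lemma~\ref{firm} throughout. Suppose that $\mu$ represents $\sigma$. Then \ax{S2} holds. If $\sigma(E)$ meets $F$, then $\sigma(E)\cap F$ is firm in $E\cap F$, which gives \ax{S3$^+$}. For \ax{S4} we may assume that $U=\bigcup_iX_i$ is nonempty. Any nonempty event $C\subseteq U$ meets some $X_i$, so $\mu(C)>k\mu(A\setminus X_i)\ge k\mu(A\setminus U)$. Thus $U$ is firm in $A\cup U$, as required.

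If $A\succ B$ and $S=\sigma(A\cup B)$, then $\mu(A)\ge\mu(S)>k\mu((A\cup B)\setminus S)\ge k\mu(B)$. If an atom $a$ is disjoint from $B$ and $\mu(a)>k\mu(B)$, then $a$ is firm in $a\cup B$, so $a\succ B$. Hence the strict and weak comparisons are respected. So are the null ones, by definition.

Conversely, assume the three axioms and that $\mu$ respects the comparisons. If $\sigma(E)=\emptyset$, then $\mu(E)=0$. Suppose that $S=\sigma(E)\neq\emptyset$. For a nonempty event $C\subseteq S$, applying \ax{S3$^+$} to $F=C\cup(E\setminus S)$ gives $C\succ E\setminus S$. So $S$ is firm in $E$, and in particular $\mu(E)>0$.

Let $S'$ be any event firm in $E$. If $\mu(E\setminus S')=0$, then $S\setminus S'$ is a null subevent of $S$, and so is empty. Otherwise the nonempty subevents of $S'$ have measure bounded away from $0$, so $S'$ is a finite union of atoms $a_i$. Since $\mu(a_i)>k\mu(E\setminus S')$ and the weak comparisons are respected, $a_i\succ E\setminus S'$ for each $i$. Now \ax{S4} gives $S\subseteq S'$.
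\end{proof}

On a finite power set, given \ax{S1}--\ax{S4}, it is enough to respect the \emph{basic} comparisons. Indeed, $A\succ B$ implies $\omega\succ B$ for each $\omega\in\sigma(A\cup B)$, by \ax{S3}. Also, a weak comparison omitted by the convention of Section~\ref{finite} follows from the strict one that replaces it, since $k\geq1$.

\subsection{Representation theorem for all thresholds and all algebras}

The cancellation scheme is replaced by the following condition.
\begin{itemize}
\item[\ax{Marg$[t]$}] The set of strict comparisons is a union of classes $\mathcal S_1,\mathcal S_2,\dots$ such that, for all $j,m\ge1$, every finite list of comparisons with $m$ entries in $\mathcal S_j$ has total score at least $m/j$ at some state.
\end{itemize}
On a finite or countable algebra the classes can be taken to have at most one member. The condition then says that each strict comparison has some positive margin. On an atomless algebra, with $\sigma$ the identity, representability amounts to the existence of a regular measure, and the condition plays the role of Kelley's criterion. For countable additivity we need one more axiom.
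\begin{itemize}
\item[\ax{Cont}] If $X_1\supseteq X_2\supseteq\cdots$ have empty intersection, and $a$ is an atom with $\sigma(a)\ne\emptyset$, then $a\succ X_i$ for some $i$.
\end{itemize}

\begin{theorem}[\textbf{General representation theorem}]\label{general}
Let $t\in[1/2,1)$ be any real number and $(\Omega,\A,\sigma)$ any selection structure.
\begin{enumerate}
\item[(a)] $\sigma$ is $t$-representable if and only if it satisfies \ax{S0}, \ax{S2}, \ax{S3$^+$}, \ax{S4} and \ax{Marg$[t]$}. A representing measure is regular if and only if \ax{S1} holds.
\item[(b)] If $\A$ is closed under countable unions, a representing measure is countably additive if and only if \ax{Cont} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Suppose that $\mu$ represents $\sigma$. Let $\mathcal S_j$ consist of the strict comparisons whose score has expectation at least $1/j$. By Proposition~\ref{respect}, a list with $m$ entries in $\mathcal S_j$ has expected total score at least $m/j$. It therefore reaches that value at some state. The other axioms hold by the same proposition and the fact that $\mu(\Omega)>0$.

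Conversely, assume the axioms, and fix $j$ with $\mathcal S_j\ne\emptyset$. There is such a $j$, because $\Omega\succ\emptyset$. We work in the space of $\A$-simple functions with the supremum norm. Let $\mathcal C$ be the convex set of finite nonnegative combinations of scores in which the coefficients of the comparisons in $\mathcal S_j$ sum to $1$. Every member of $\mathcal C$ has maximum at least $1/j$. For rational coefficients this follows from \ax{Marg$[t]$} by clearing denominators, and for real coefficients it follows by approximation.

Thus $\mathcal C$ is disjoint from the open convex set $\mathcal U=\{F:\max F<1/j\}$. By the Hahn--Banach theorem, some nonzero continuous linear functional $I$ satisfies $\sup_{\mathcal U}I\le\inf_{\mathcal C}I$. Since $\mathcal U$ is closed under subtracting nonnegative functions, $I$ is positive. After normalisation it is the expectation for a measure $\mu_j$, and $\sup_{\mathcal U}I=1/j$. So $I(F)\ge1/j$ for the score $F$ of any member of $\mathcal S_j$. If $G$ is the score of any other comparison, then $F+yG\in\mathcal C$ for all $y\ge0$, so $I(G)\ge0$.

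A convex combination of all the $\mu_j$, with positive coefficients, respects every comparison. By Proposition~\ref{respect} it represents $\sigma$. The claim about regularity holds because $\mu(E)=0$ exactly when $\sigma(E)=\emptyset$.

(b) Let $\mu$ represent $\sigma$, and let $X_i$ decrease to $\emptyset$. Each atom is disjoint from $X_i$ for large $i$. If $\mu$ is countably additive and $a$ is a non-null atom, then eventually $\mu(a)>k\mu(X_i)$, which gives \ax{Cont}.

Now assume \ax{Cont}. We must show that $\mu(X_i)\to0$. We have $\lim_i\mu(X_i)\le\mu(a)$ for every non-null atom $a$, which suffices if there are infinitely many of them. If there are finitely many, it suffices to show that the complement $D$ of their union is null. Suppose not, and fix $x\in\sigma(D)$. Among the events $Y$ with $x\in Y\subseteq\sigma(D)$ there is one of least measure, obtained by intersecting a minimising sequence. As $\sigma(D)$ has no nonempty null subevent, this $Y$ is a non-null atom. That contradicts the definition of $D$.
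\end{proof}

\section{How much cancellation is needed?}

We return to finite power sets and rational thresholds. Write $t=p/(p+q)$ in lowest terms, so that $k=p/q$ with $p\geq q$ coprime, and put
\[
c_p=\frac{p}{2\sqrt{1+2\ln p}}.
\]

\begin{mydef}[\textbf{Cancellation length}]
$L_t(n)$ is the least $L$ with the following property: every selection function on $n$ states that satisfies \ax{S1}--\ax{S4} and is not $t$-representable has a violation with at most $L$ entries.
\end{mydef}

So on $n$ states Theorem~\ref{old} stays true when the scheme is restricted to lists of length at most $L_t(n)$, and becomes false for any smaller bound.

\begin{theorem}[\textbf{Optimal length of the cancellation scheme}]\label{length}
For every rational $t\in[1/2,1)$,
\[
L_t(n)=\big((c_p+o(1))\sqrt n\big)^n .
\]
For $t=1/2$ we have, more precisely, $\log_2L_{1/2}(n)=\frac n2\log_2n-n+O(n^{0.995})$.
\end{theorem}

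We prove the upper bound first (\S\ref{upper}). For the lower bound we construct matrices that nearly attain the determinant estimate used there (\S\ref{templates}). From these we obtain vectors whose only linear dependency has enormous coefficients (\S\ref{long}). Finally, we find weights whose ties encode just those vectors (\S\ref{encode}), and break the ties (\S\ref{lower}). Implied constants may depend on $t$.

\subsection{The upper bound}\label{upper}

Two effects compete. Comparisons with many different states $\omega$ give determinants with fewer common factors of $p$ to cancel. But such comparisons form a nearly triangular matrix, whose determinant is smaller. The next lemma measures the trade-off.

\begin{lem}\label{det}
Let $W$ be a $d\times d$ matrix. Suppose that each row is either a $0/1$ vector, or has the form $\ind X-\ind j/k$ with $j\notin X$ and with $X\subseteq\{j+1,\dots,d\}$ or $|X|=1$. In the second case call $j$ the \emph{leader} of the row. If there are $\ell$ distinct leaders, then
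\[
p^{\ell}\,|\det W|\le(c_p\sqrt d)^d\exp\big(O(\sqrt d\log 2d)\big).
\]
\end{lem}
\begin{proof}
Put $m=d/(1+2\ln p)$ and $u(x)=\max(1,p^2e^{-x/m})$. This function is nonincreasing, and equals $1$ for $x\ge d-m$. Hence
\[
\sum_{i=j}^du(i)\le u(j)+\int_j^du(x)\,dx\le(m+1)u(j).
\]
Divide the columns into at most $s=\lceil\sqrt d\rceil$ intervals of length at most $s$, and let $Y$ have their indicators as its rows. Border $W$ to form $\left(\begin{smallmatrix}W&0\\Y&I\end{smallmatrix}\right)$, which has the same determinant.

From each leaderless row of $W$, subtract half of every new row. From each row with a leader and with $|X|\ge2$, subtract half of each new row whose interval lies wholly to the right of the leader. The entries in the intervals concerned become $\pm1/2$.

Measure squared lengths with weight $u(j)$ on the old column $j$ and weight $1$ on the new columns. An old row with leader $j$ now has squared length at most
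\[
\tfrac14(m+1)u(j)+O(s)=\tfrac m4\,u(j)\big(1+O(d^{-1/2})\big).
\]
Every old row satisfies this bound with $p^2$ in place of $u(j)$, and each new row has squared length $O(s)$. Apply Hadamard's inequality, using the first bound for one row with each leader. The factors $u(j)$ are cancelled by the column weights, and we get
\[
(\det W)^2\le (m/4)^d\,p^{2(d-\ell)}\exp\big(O(\sqrt d\log2d)\big).
\]
Since $p^2m/4=c_p^2d$, this is the claim.
\end{proof}

\begin{prop}\label{upperbound}
$L_t(n)\le(c_p\sqrt n)^n\exp(O(\sqrt n\log n))$.
\end{prop}
\begin{proof}
Let $\sigma$ satisfy \ax{S1}--\ax{S4} and not be $t$-representable. Suppose first that there is a cycle $\omega_i\succ\{\omega_{i+1}\}$. Then $q$ copies of each of these comparisons and $p-q$ copies of each $\omega_i\succ\emptyset$ form a violation of length at most $pn$.

Otherwise, number the states so that $i\succ\{j\}$ implies $i<j$. Call a basic comparison between $\omega$ and $X$ \emph{reduced} if all members of $X$ come after $\omega$, or if $X$ is a singleton other than $\{\omega\}$. Strict comparisons are reduced, by \ax{S3}. If $X\succeq\omega$ is not reduced, then $X$ contains $\omega$ or an earlier state $x$, and in the latter case $\omega\not\succ\{x\}$. Its inequality therefore follows from positivity of the weights and a comparison between single states. By Proposition~\ref{respect} and the remark after it, the inequalities of the reduced comparisons have no common solution.

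By Motzkin's transposition theorem, some nonnegative linear dependency among their scores involves a strict comparison. The cone of nonnegative dependencies is generated by its members of minimal support. So we may take the dependency to involve $d+1$ scores of rank $d\le n$. Select $d$ coordinates on which the rank is still $d$. Up to sign and a common factor, the scores are integer vectors $p\ind X-q\ind\omega$. The coefficients of the primitive integer dependency are the absolute values of the $d\times d$ minors, divided by their greatest common divisor.

Suppose that $\ell$ of the selected coordinates occur as the state $\omega$ of one of these vectors. Two vectors with the same $\omega$ are congruent modulo $p$, and a vector whose $\omega$ is not selected is divisible by $p$. So every minor is divisible by $p^{d-\ell}$. On the other hand, every minor is $\pm p^d\det W$, where $W$ is as in Lemma~\ref{det} and has at least $\ell-1$ distinct leaders. Each coefficient is thus at most $p\,(c_p\sqrt d)^d\exp(O(\sqrt d\log2d))$. Listing each comparison with this multiplicity gives the required violation.
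\end{proof}

\subsection{Nearly extremal matrices}\label{templates}

There is a Hadamard matrix of order $2(\pi+1)$ for every odd prime $\pi$ \citep{PAL}, and there is a prime in $[x-x^{2/3},x]$ for all large $x$ \citep{ING}. Consequently:
\begin{equation}\label{had}
\text{for every $x\ge1$ there is a Hadamard matrix whose order lies in $[x-O(x^{2/3}),\,x]$.}
\end{equation}

\begin{mydef}[\textbf{Templates}]
A \emph{template} consists of a nonsingular $b\times b$ matrix $P$ with entries in $\{0,\pm1\}$ and an integer $0\le\ell<b$, such that $P_{ij}=0$ whenever $j\le i\le\ell$. Its \emph{value} is $v=(p^\ell|\det P|)^{1/b}/\sqrt b$.
\end{mydef}

For $p=1$, the template $P=(1)$ with $\ell=0$ has value $1=2c_1$. For general $p$ we apply the weaving construction of \citet{CRA} to the lattice points under a hyperbola.

\begin{lem}\label{weave}
There are templates with values arbitrarily close to $2c_p$.
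\end{lem}
\begin{proof}
Let $r$ be a large integer and $R=pr$. Let $\Gamma$ be the set of pairs $(x,y)\in\{1,\dots,R\}^2$ with $xy\le r^2$. The number of pairs with first coordinate $x$ is $d_x=\min(R,\lfloor r^2/x\rfloor)$, and symmetrically for the second coordinate. Comparison with integrals gives
\[
b:=|\Gamma|=r^2(1+2\ln p)+O(r),\qquad \sum_xd_x\ln(d_x/R)=-2r^2\ln^2p+O(r).
\]
By \eqref{had}, the direct sum of a Hadamard matrix and an identity matrix gives a $\{0,\pm1\}$ matrix $F_d$ of any order $d$, with $\ln|\det F_d|=\frac d2\ln d-o(d)$.

Index rows and columns by $\Gamma$. Let $U$ be block diagonal, with a block $F_{d_x}$ on the pairs with first coordinate $x$. Let $U'$ be block diagonal, with a block $F_{d_y}$ on the pairs with second coordinate $y$. Put $P=UU'$. The entry in row $(x,y)$ and column $(x',y')$ has at most one nonzero summand, the one indexed by $(x,y')$. So it lies in $\{0,\pm1\}$, and vanishes if $y'>d_x$. Moreover,
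\[
\ln|\det P|=\sum_xd_x\ln d_x-o(r^2)=b\ln R-2r^2\ln^2p+o(r^2).
\]
Order the rows by increasing $x$ and the columns by decreasing $y'$. A row with first coordinate $x$ vanishes in the first $e$ columns, where $e$ is the number of pairs with second coordinate above $d_x$. Its position is at most $xd_x+e\le r^2+e$. Hence row $r^2+j$ vanishes in the first $j$ columns.

Moving the first $r^2$ rows to the bottom gives a template with $\ell=b-r^2=2r^2\ln p+O(r)$. Its value is $(1+o(1))R/\sqrt b$, which tends to $2c_p$ as $r\to\infty$.
\end{proof}

\subsection{Vectors with a single long dependency}\label{long}

For a matrix $X$ of full column rank, put $\vol X=\sqrt{\det X^TX}$. Our first lemma removes one dependency among the rows of a matrix without decreasing this volume. It is related to the use of small perturbations in computing Smith normal forms \citep{EGV}.

We need the theorem of \citet{IWA}: if $c$ has at most $r$ distinct prime factors, where $r\geq2$, then every interval of length $C(r\log r)^2$ contains an integer coprime to $c$. Here $C$ is an absolute constant.

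\begin{lem}\label{cut}
Let $M$ be sufficiently large. Let $X$ be an integer $M\times d$ matrix, $d\le M-2$, whose rows generate $\mathbb Z^d$ and whose entries have absolute value at most $M^5$. There is a column $y\in\{0,\dots,M^5\}^M$ such that the rows of $(X\ y)$ generate $\mathbb Z^{d+1}$ and $\vol(X\ y)\ge\vol X$.
\end{lem}
\begin{proof}
First, for any integers $a,a',c$ with $0<|c|\le M^{7M}$, some integer $\tau\in[0,M^3]$ satisfies
\begin{equation}\label{gcd}
\gcd(a+\tau a',c)=\gcd(a,a',c).
\end{equation}
To see this, divide through so that the right side is $1$. Primes dividing both $c$ and $a'$ never divide $a+\tau a'$. Modulo the product of the other prime factors of $c$, the number $a'$ is invertible, and Iwaniec's theorem applies.

Let $\Pi$ be the orthogonal projection onto the space of dependencies among the rows of $X$, which has dimension at least $2$. Choose two non-proportional primitive integer dependencies $\nu,\nu'$ of minimal support. By Cramer's rule their entries have absolute value at most $M^{6M}$. By minimality there is a $j$ with $\nu_j=0\ne\nu'_j$. Since $\Pi$ has trace at least $1$, some unit coordinate vector $e_l$ has $\|\Pi e_l\|\ge M^{-1/2}$.

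Start with $y=(M^5-2M^3)e_l$. Increase each coordinate in turn by at most $M^3$, using \eqref{gcd} with $c=2\nu'_j$. As $\nu$ is primitive, this makes $\langle y,\nu\rangle$ coprime to $2\nu'_j$, and in particular nonzero. Now increase $y_j$ once more, using \eqref{gcd} with $c=\langle y,\nu\rangle$. This leaves $\langle y,\nu\rangle$ unchanged and makes $\langle y,\nu'\rangle$ coprime to it.

It follows that $(0,\dots,0,1)$ is an integer combination of the rows of $(X\ y)$, so these rows generate $\mathbb Z^{d+1}$. Finally,
\[
\frac{\vol(X\ y)}{\vol X}=\|\Pi y\|\ge(M^5-2M^3)M^{-1/2}-2M^{7/2}\ge1.\qedhere
\]
\end{proof}

From now on fix a template $(P,\ell)$, of order $b$ and value $v$. Implied constants may depend on it. Call a vector $(z,y)$ \emph{admissible} if $y$ is integral and the entries of $z$ lie in $\{0,1\}$, except for at most one entry equal to $-1/k$.

\begin{prop}\label{rows}
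For every large $n$ there are integers $N=bh$ and $M$, with
\[
n-O(n^{0.993})\le N\le n-n^{0.993},\qquad N<M\le N+O(N^{0.98}\log N),
\]
and admissible vectors $r_i=(z_i,y_i)\in\mathbb Q^N\times\{0,\dots,M^5\}^{M-N-1}$, $1\le i\le M$, with the following properties. Divide the coordinates of $z$ into $b$ consecutive blocks of length $h$, and put $r_0=(z_0,y_0)=0$.
\begin{enumerate}
\item[(a)] If $z_i$ has a negative entry, this lies in a block $j\le\ell$, and all the ones of $z_i$ lie in blocks after $j$.
\item[(b)] The integer dependencies among $r_1,\dots,r_M$ are the multiples of a single vector $\lambda$, and
\[
\|\lambda\|_2\ge(v\sqrt N/2)^N\exp(-O(N^{0.54})).
\]
\item[(c)] There is a family $\Phi$ of linear forms, integer-valued on admissible vectors, with
\[
\sum_{\varphi\in\Phi}\log\big(2+\max_i|\varphi(r_i)|\big)=O(N^{0.98}\log^2N),
\]
such that, for $0\le i\le M$, the only admissible vector that agrees with $r_i$ under every $\varphi\in\Phi$ is $r_i$ itself.
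\end{enumerate}
\end{prop}

\begin{proof}
Write $J$ for an all-ones matrix, and $|P|$ for the entrywise absolute value of $P$.

\medskip\noindent\textbf{Step 1: a Hadamard matrix with the signs of a low-rank matrix.}
Put $x=(n-n^{0.993})/b$, and choose $s$ with $4^s\le\sqrt x<4^{s+1}$. Let $H'$ be given by \eqref{had} for the number $x/4^s$. With $4\times4$ matrices $J$ and $I$, set
\[
H=H'\otimes(J-2I)^{\otimes s},\qquad K=H'\otimes(J-4I)^{\otimes s}.
\]
Then $H$ is a Hadamard matrix of order $h\in[x-O(x^{5/6}),x]$, and $K$ has the same signs as $H$. Since $J-4I$ has rank $3$, the rank of $K$ is $h(3/4)^s=O(h^{0.9})$. (This is a familiar device in the study of sign-rank.) Put
\[
N=bh,\qquad\theta=N^{-0.96},\qquad\Delta=\lceil2N^{0.04}\rceil,\qquad m=\lceil N^{0.98}\ln N\rceil.
\]

\noindent\textbf{Step 2: a sparse random perturbation.}
Start with the $0/1$ matrix $Z^0=\frac12(P\otimes H+|P|\otimes J)$. In a row of block $i\le\ell$, call the entries in column blocks after $i$ \emph{free}; the remaining entries of such a row are $0$. In the other rows, call all entries free. Flip each free entry independently with probability $\theta$. Then put $-1/k$ in the first $\ell h$ diagonal positions, and call the result $Z$. Its rows satisfy (a).

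A hat on a matrix will mean that its first $\ell h$ columns have been multiplied by $p$. Thus $\hat Z$ is integral. We claim that, with probability tending to $1$,
\begin{enumerate}
\item[(i)] each row and each column has at most $\Delta$ flips;
\item[(ii)] modulo each prime $\pi\le N^{2N}$, the matrix $\hat Z$ has corank at most $(b+1)m$.
\end{enumerate}
Part (i) follows from Chernoff's bound. For (ii), suppose first that $\pi\nmid p$. Expose the rows one at a time, taking the blocks in the order $\ell,\ell-1,\dots,1,\ell+1,\dots,b$. Suppose that the $j$th row exposed has $D$ free entries. On the span of the earlier rows, projected to these $D$ coordinates, some set of at most $j-1$ coordinates determines all the others. So the new row lies in that span with conditional probability at most $(1-\theta)^{D-j+1}$. This is the argument of \citet{ODL}.

In block $i\le\ell$ we have $j\le(\ell-i+1)h\le(b-i)h=D$, and in the other blocks $j\le N=D$. Thus $D-j+1\ge m$, except perhaps for the last $m$ rows of each block. The probability that at least $m$ non-exceptional rows fail to increase the rank is at most
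\[
2^N(1-\theta)^{m^2}\le2^N\exp(-N\ln^2N).
\]
If $\pi\mid p$, then modulo $\pi$ we have $\hat Z\equiv\left(\begin{smallmatrix}-qI&*\\0&Z'\end{smallmatrix}\right)$, where all entries of the square matrix $Z'$ are free. The same argument applies to $Z'$. A union bound over the primes proves (ii). Fix $Z$ satisfying (i) and (ii).

\medskip\noindent\textbf{Step 3: the volume.}
Append to $Z$ the $b$ rows of $|P|\otimes\mathbf 1_h^T$, where $\mathbf 1_h$ is the all-ones column. Call the result $Z_1$. For $U=\big(I_N\ \ {-\tfrac12}I_b\otimes\mathbf 1_h\big)$ we have
\[
UZ_1=\tfrac12P\otimes H+E,\qquad E=Z-Z^0.
\]
By (i), $E$ has operator norm at most $\Delta+1$. The inverse of $P\otimes H$ has norm $O(N^{-1/2})$. Hence
\[
|\det UZ_1|\ge2^{-N}|\det P|^h\,h^{N/2}\big(1-O(\Delta N^{-1/2})\big)^N.
\]
The Cauchy--Binet formula and the Cauchy--Schwarz inequality give $|\det UZ_1|\le\vol U^T\cdot\vol Z_1$, and $\vol U^T=(1+h/4)^{b/2}$. Therefore
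\begin{equation}\label{volume}
\vol\hat Z_1=p^{\ell h}\vol Z_1\ge(v\sqrt N/2)^N\exp(-O(N^{0.54})).
\end{equation}

\noindent\textbf{Step 4: generating the integer lattice.}
By \eqref{volume}, $\hat Z_1$ has a nonzero $N\times N$ minor. Its absolute value is at most $N!\,p^N\le N^{2N}$, so it has $O(N\log N)$ prime factors. Modulo every other prime, $\hat Z_1$ has rank $N$.

Append to $Z_1$ a further $3(b+1)m$ independent uniform $0/1$ rows, obtaining a matrix $Z_2$ with $M$ rows. Fix a prime factor $\pi$ of the minor, and follow the codimension $c$ of the row space modulo $\pi$ as the hatted rows are added. While $c>0$, some nonzero functional vanishes on this space. If $\pi\mid p$, the functional cannot be supported on the first $\ell h$ columns, because of the block $-qI$. So in either case it is nonzero on the next row with probability at least $1/2$.

Each new row thus multiplies the expectation of $2^c-1$ by at most $3/4$. By (ii), the final expectation is at most $(27/32)^{(b+1)m}$. A union bound shows that we can choose the rows so that $\hat Z_2$ has rank $N$ modulo every prime. Its rows then generate $\mathbb Z^N$, and $\vol\hat Z_2\ge\vol\hat Z_1$.

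Apply Lemma~\ref{cut} repeatedly to $\hat Z_2$ until there are $M-1$ columns. Let $z_i$ be the $i$th row of $Z_2$, and $y_i$ the $i$th row of the new columns. The signed maximal minors of the final matrix form a dependency $\lambda$ among its rows. They have greatest common divisor $1$, since the rows generate $\mathbb Z^{M-1}$. By Cauchy--Binet, $\|\lambda\|_2$ is the volume of the matrix. Rescaling columns does not affect dependencies, so \eqref{volume} gives (b).

\medskip\noindent\textbf{Step 5: recognising the rows.}
For $1\le i\le N$, let $\kappa_i$ be the $i$th row of $P\otimes K-(J-|P|)\otimes J$. It is positive where the $i$th row of $Z^0$ is $1$, and negative elsewhere. These rows span a space of dimension $O(N^{0.9})$; choose a basis from among them. For $i=0$ and $i>N$, put $\kappa_i=2z_i-\mathbf 1$. All entries of the $\kappa_i$ are integers of absolute value at most $N$.

Let $\Phi$ consist of the coordinates of $y$, together with the forms
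\[
p\sum_{j=1}^N\kappa(j)\,j^e\,z(j),
\]
where either $\kappa$ is in the chosen basis and $0\le e\le2\Delta+4$, or $\kappa=\kappa_i$ with $i=0$ or $i>N$, and $0\le e\le4$. There are $O(N^{0.9}\Delta)$ forms that come from the basis, each contributing $O(\Delta\log N)$ to the sum in (c). There are $O(m)$ other forms, each contributing $O(\log N)$. So the bound in (c) holds.

Let an admissible $(z,y)$ agree with $r_i$ under $\Phi$. Then $y=y_i$. Let $D$ be the set of coordinates where $z$ or $z_i$ is negative, so that $|D|\le2$. Let $F$ be the set of flips in row $i$, empty if $i=0$ or $i>N$. Put
\[
\xi(j)=\kappa_i(j)\prod_{l\in F}\big(2(j-l)^2-1\big)\prod_{l\in D}(j-l)^2.
\]
The form $\langle\xi,\cdot\rangle$ is in the span of $\Phi$, so $\langle\xi,z_i-z\rangle=0$. The vector $\xi$ vanishes on $D$. Outside $D$ it is positive where $z_i$ is $1$, and negative where $z_i$ is $0$. Every term of the inner product is thus nonnegative, so $z=z_i$ outside $D$. (This is the uniqueness argument of \citet{CHO}.) Finally, the forms $\sum_jz(j)$ and $\sum_jj\,z(j)$, supplied by $\kappa_0$, show that $z=z_i$ on $D$ as well.
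\end{proof}

By (b), the vectors $r_0,\dots,r_M$ are distinct when $n$ is large, since a coincidence would give a short dependency.

\subsection{Encoding the vectors as ties}\label{encode}

Identify a pair $(\omega,X)$, where $\omega\notin X$, with the vector $V=\ind X-\ind\omega/k$. Let $\mathcal V$ be the set of these vectors. The ties of $w$ are the members of $\mathcal V$ orthogonal to $w$.

We want the ties to encode the $r_i$ and nothing else, at the cost of only a few extra states. The delicate point is that the dependency $\lambda$ must survive when the extra coordinates are added.

\begin{prop}\label{ties}
For every large $n$ there are positive weights $w$ on a set $\Omega$ of $n$ states, with set of ties $\mathcal T$, and a linear map $\rho:\mathbb R^\Omega\to\mathbb R^{M-1}$, such that:
\begin{enumerate}
\item[(a)] $\rho(\mathcal T)\subseteq\{r_0,\dots,r_M\}$;
\item[(b)] some real dependency $\sum_{V\in\mathcal T}c_VV=0$ satisfies $\sum_{\rho(V)=r_i}c_V=\lambda_i$ for $1\le i\le M$;
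\item[(c)] every tie $(\omega,X)$ has $|X|\ge2$, and if $\ell=0$ then all ties have the same state $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: a homogeneous linear system.}
Put $C=\lceil N^{0.01}\rceil$, $A=\lceil M/C\rceil$ and $B=N^7$. Choose a table of indices $i(a,c)\in\{0,\dots,M\}$, for $0\le a\le A$ and $0\le c\le C$, which contains every index and satisfies $i(a,0)=i(0,c)=0$. Put $M_\varphi=2\max_i|\varphi(r_i)|$, and let $[j]$ denote the block containing coordinate $j$. Consider the equations
\begin{gather}
\sum_a\alpha_a=\psi=\sum_c\beta_c,\label{e1}\\
s^\pm_{c,\varphi}=M_\varphi(\psi-\beta_c)\pm\Big(\varphi(z,y)-\sum_a\alpha_a\varphi(r_{i(a,c)})\Big)\qquad(0\le c\le C,\ \varphi\in\Phi),\label{e2}\\
s_*+pB^{b+1}\tau+\sum_{j=1}^NpB^{b+1-[j]}z(j)+\sum_jy(j)+\psi=0.\label{e3}
\end{gather}
A \emph{solution} must also meet the following conditions. The vector $(z,\tau)$ has exactly one entry $-1/k$, and its other entries are $0$ or $1$. The variables $\psi,\alpha_a,\beta_c$ are $0$ or $1$. The variables $y(j),s^\pm_{c,\varphi},s_*$ are nonnegative integers.

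We list the solutions. Equation \eqref{e3} excludes $\tau=1$, so $\tau$ is determined by $z$.

If $\psi=0$, then $\alpha=0$ and $\beta=0$. By \eqref{e2}, every $\varphi(z,y)$ vanishes. Proposition~\ref{rows}(c) gives $(z,y)=0$, and so $\tau=-1/k$. This yields exactly one solution $Q_*$, and in it $s_*>0$.

If $\psi=1$, then exactly one $\alpha_a$ and one $\beta_c$ equal $1$. For that $c$ we have $s^+_{c,\varphi}+s^-_{c,\varphi}=0$, so both vanish. Proposition~\ref{rows}(c) gives $(z,y)=r_{i(a,c)}$. Conversely, each pair $(a,c)$ yields exactly one solution $Q_{ac}$. Indeed, \eqref{e2} gives integers in $[0,2M_\varphi]$. By Proposition~\ref{rows}(a), the single negative term in \eqref{e3} outweighs the positive ones, so $s_*$ is an integer in $[0,qB^{b+1}]$.

For each $i\ge1$, choose $(a,c)$ with $i(a,c)=i$, and form
\[
Q_{ac}-Q_{a0}-Q_{0c}+Q_{00}.
\]
This combination has $(z,y)=r_i$, and its coordinates $\psi,\alpha,\beta$ vanish. Take the sum of these combinations with coefficients $\lambda_i$, and add a multiple of $Q_*$ to cancel $\tau$. Now $z,y,\tau,\psi,\alpha,\beta$ all vanish. By \eqref{e2} and \eqref{e3}, so do the remaining coordinates. We have found a dependency among the solutions in which those with $(z,y)=r_i$ have total coefficient $\lambda_i$, for each $i\ge1$.

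\medskip\noindent\textbf{Step 2: from variables to states.}
Take one state for each coordinate of $z$, and a state $\omega_*$ for $\tau$. Take one \emph{auxiliary} state for each of $\psi,\alpha_a,\beta_c$.

Each variable $y(j),s^\pm_{c,\varphi},s_*$ receives a \emph{register} of auxiliary states. If $D$ is the largest value of the variable in any solution, its register has three states of value $2^e$ for each $e\geq0$ with $2^e\le D$. In the equations, replace the variable by the sum of these coordinates, weighted by their values. Every integer in $[0,D]$ is the value of some $0/1$ setting of the register.

The differences between settings of value $D$ span the kernel of the value map. Indeed, that kernel is spanned by vectors of two kinds: $\ind x-\ind{x'}$, with $x,x'$ of value $2^e$; and $\ind x+\ind{x'}-\ind{x''}$, with $x\ne x'$ of value $2^e$ and $x''$ of value $2^{e+1}$. Write $D-2^e$, or respectively $D-2^{e+1}$, in binary, using states other than those just named. The sum can then be completed to $D$ in two ways, whose difference is the given vector.

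Give every auxiliary state a \emph{twin}, with an equation saying that their coordinates are equal. By the size bound in Proposition~\ref{rows}(c), the number of states so far is
\[
N+O\big(A+C+(M-N)\log N+CN^{0.98}\log^2N\big)=N+O(N^{0.99}\log^2N)\le n.
\]
Add \emph{dummy} states to bring the total to $n$, with equations saying that their coordinates vanish.

Let $\mathcal T$ be the set of vectors in $\mathcal V$ that satisfy all the equations, and let $\rho$ read off $(z,y)$. A member of $\mathcal V$ has just one negative coordinate. For a member of $\mathcal T$, this cannot be at an auxiliary state, a twin or a dummy. So $\mathcal T$ consists precisely of the encodings of the solutions in Step 1, which proves (a).

In each solution $\psi=1$ or $s_*>0$, so $X$ contains an auxiliary state and its twin. If $\ell=0$, no $z_i$ has a negative entry, so $\omega=\omega_*$. This proves (c).

For (b), replace each solution in the dependency of Step 1 by one of its encodings. The resulting vector is supported on the registers and their twins, and has value $0$ in each register. It can be cancelled by adding multiples of differences between encodings of the same solution. Doing so does not change the sums in (b).

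\medskip\noindent\textbf{Step 3: the weights.}
Let $\mathcal W\subseteq\mathbb R^\Omega$ be spanned by the coefficient vectors of all the equations. We claim that it contains a strictly positive vector. The vector of \eqref{e3} is positive on the states for $z,\tau,y,\psi,s_*$, and zero elsewhere. Add successively smaller multiples of the vectors of \eqref{e1}, of \eqref{e2}, and of the equations for twins and dummies, with the appropriate signs. Each has positive coefficients on the states that it introduces, and otherwise involves only states already dealt with. This proves the claim.

The positive vectors thus form a nonempty open subset of $\mathcal W$. Each of the finitely many $V\in\mathcal V\setminus\mathcal T$ is orthogonal to only a proper subspace of $\mathcal W$. Choose a positive $w\in\mathcal W$ outside these subspaces. Its set of ties is exactly $\mathcal T$.
\end{proof}

\subsection{The lower bound}\label{lower}

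\begin{prop}\label{lowerbound}
For every template of value $v$,
\[
L_t(n)\ge(v\sqrt n/2)^n\exp(-O(n^{0.995})).
\]
\end{prop}
\begin{proof}
Take $w$, $\mathcal T$ and $\rho$ from Proposition~\ref{ties}. Put $\lambda_0=0$, and define $\chi:\mathcal T\to\mathbb Z$ by $\chi(V)=\lambda_i$ when $\rho(V)=r_i$. The dependency in Proposition~\ref{ties}(b) satisfies $\sum_Vc_V\chi(V)=\|\lambda\|_2^2\ne0$.

Dependencies are spanned by those of minimal support. So there is a minimally dependent set $\mathcal C\subseteq\mathcal T$, with integer dependency $\gamma$, such that $\sum_{V\in\mathcal C}\gamma_V\chi(V)\ne0$. We may assume that some $\gamma_V$ is negative. The restrictions of linear functions to $\mathcal C$ form the hyperplane $\gamma^\perp$ in $\mathbb R^{\mathcal C}$, and $\chi$ is not in this hyperplane. Hence there are a linear function $u$ and a real number $\eta$ such that
\[
g=u+\eta\chi
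\]
agrees with $\gamma$ on $\mathcal C$.

Apply Lemma~\ref{tie}, choosing the ties with $g(V)<0$, to obtain $\sigma$. A chosen tie $V$ gives a strict comparison, with score $-kV$. Any other tie gives a weak comparison, with score $kV$. Listing the comparison for each $V\in\mathcal C$ exactly $|\gamma_V|$ times produces a violation. So $\sigma$ is not $t$-representable.

Now take any violation. By Lemma~\ref{tie}, all its entries with nonzero score come from ties. Let $\gamma'_V$ be the multiplicity of the tie $V$, with a minus sign if $V$ is chosen. Then $\sum_V\gamma'_VV=0$. Also $\sum_V\gamma'_Vg(V)>0$, because every term is nonnegative and the terms for strict entries are positive. As $u$ is linear, it follows that $\sum_V\gamma'_V\chi(V)\ne0$. The integers
\[
\nu_i=\sum_{\rho(V)=r_i}\gamma'_V\qquad(1\le i\le M)
\]
are therefore not all zero. Applying $\rho$ gives $\sum_i\nu_ir_i=0$, so $\nu$ is a nonzero integer multiple of $\lambda$. The violation has at least $\|\nu\|_1\ge\|\lambda\|_2$ entries. Since $n-N=O(n^{0.993})$, Proposition~\ref{rows}(b) gives the stated bound.
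\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
Proposition~\ref{upperbound} gives $\limsup_n L_t(n)^{1/n}/\sqrt n\le c_p$. Proposition~\ref{lowerbound} and Lemma~\ref{weave} give $\liminf_n L_t(n)^{1/n}/\sqrt n\ge c_p$. For $t=1/2$, the fixed template $P=(1)$ gives the stated error term.
\end{proof}

\section{Applications and other directions}

\subsection{Trade robustness of simple voting games}

A \emph{simple game} is a nonempty family of nonempty subsets of a finite set of players, closed under supersets. Its members are the \emph{winning} coalitions, and the other subsets are \emph{losing}. The game is \emph{weighted} if there are weights and a quota such that a coalition wins exactly when its weight reaches the quota.

A \emph{certificate of length $j\geq1$} consists of winning coalitions $X_1,\dots,X_j$ and losing coalitions $Y_1,\dots,Y_j$ with $\sum_i\ind{X_i}=\sum_i\ind{Y_i}$. A game is weighted exactly when it has no certificate \citep{ELG,TZ92}. Following \citet{GS}, let $f(n)$ be the least $j$ such that every non-weighted game with $n$ players has a certificate of length at most $j$.

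\begin{cor}\label{games}
$\log_2f(n)=\frac n2\log_2n-n+O(n^{0.995})$.
\end{cor}
\begin{proof}
The upper bound is the inequality $f(n)\le(n+2)^{(n+2)/2}2^{-n-1}$ of \citet{KM}.

For the lower bound, take the structure in Proposition~\ref{lowerbound} on $n+1$ states, with $t=1/2$ and $P=(1)$. All its ties have the form $(\omega_*,X)$. Let the other $n$ states be the players, and let $X$ lose exactly when $\omega_*\succ X$. The violation found in that proof has equally many strict and weak entries, as its total score at $\omega_*$ is $0$. It is therefore a certificate, and we have a non-weighted simple game.

Winning coalitions have weight at least $w(\omega_*)$, and losing coalitions have weight at most $w(\omega_*)$. So every coalition in a certificate has weight exactly $w(\omega_*)$, and comes from a tie. A certificate of length $j$ thus gives a violation with $2j$ entries. Hence $2j\ge\|\lambda\|_2$.
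\end{proof}

In the language of threshold logic, there are monotone Boolean functions of $n$ variables that are $j$-asummable for all $j\le n^{n/2}2^{-n-o(n)}$, and yet are not threshold functions.

\subsection{Remaining questions}

Theorem~\ref{length} determines $L_t(n)$ only up to a factor $e^{o(n)}$. We do not know the true second-order term, nor whether it depends on $q$. Nor have we treated the corresponding question for total comparative probability orders. There the comparisons range over $\{0,\pm1\}^n$, and the registers of Section~\ref{encode}, which rely on nonnegative coordinates, would need to be replaced.

\section{Conclusion}

Probabilistically stable revision has a single characterisation that covers every threshold and every algebra of events. It consists of structural axioms close to Mierzewski's and a cancellation condition with a margin, together with one continuity axiom when countable additivity is wanted. On finite spaces with rational thresholds the margin can be dropped, and the cancellation scheme can be cut off at length $((c_p+o(1))\sqrt n)^n$. This length is also necessary. A revision plan can pass every substantially shorter test and still not come from any probability measure.

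\end{document}
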